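\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\oZ}{\overline Z}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hY}{\widehat Y}
\newcommand{\tp}{\tilde p}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
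\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Birational Classification in Mirror Families]{Birational Classification of the Members of Mirror Families of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rusinko attached a mirror family to each string degeneration of the full flag variety of type $A$, and showed that these families are birational to one another. Rietsch's superpotential gives a model for such a family in every Lie type, with members indexed by the quantum parameters. We determine exactly which members are birational. Outside types $A_1$ and $A_2$, two members are birational if and only if an isomorphism of Dynkin diagrams matches their parameters. This holds for all members, including the singular ones, and it fails in the two excluded types. We recover very general parameters from the differential invariants of one Picard--Fuchs operator, and we show that birational equivalences between special members deform to very general ones.
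\end{abstract}
\maketitle

\section{Introduction}

The mirror proposed by Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS} for a Calabi--Yau hypersurface in $SL_{n+1}/B$ is built from one toric degeneration of the flag variety. Its members are level sets of Givental's superpotential \cite{Giv}. There are many other toric degenerations, one for each reduced word $\mathbf i$ of the longest Weyl group element \cite{Cal,AB}. Rusinko \cite{Rus} associated to each $\mathbf i$ a family $F_{\mathbf i}$ of hypersurfaces $Z_{\mathbf i,\mathbf a}$ in a torus. His main theorem says that the families $F_{\mathbf i}$ are birational, member by member.

This independence of $\mathbf i$ is now understood in every type. For a simple group $G$ of rank $r$, Rietsch \cite{R1} and Berenstein and Kazhdan \cite{BK} define a function $W_q$, $q\in(\bC^*)^r$, on an open subset of the flag variety of $G$. Reduced words give torus charts of this subset, so the single family $Z_q=\{W_q=1\}$ serves as a mirror for the Langlands dual flag variety, whichever word is chosen. The corresponding statement for polytopes is due to Fujita and Higashitani \cite{FH}. In type $A$, each $Z_{\mathbf i,\mathbf a}$ is birational to some $Z_{q(\mathbf a)}$.

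These results construct birational maps. They do not say whether further members of the families are birational, so they leave open what the parameter space of the mirror really is. We answer this question. If $G$ is not of type $A_1$ or $A_2$, and $G'$ is any simple group, then for \emph{all} $q$ and $q'$
\[
Z_q\text{ is birational to }Z'_{q'}\iff
\begin{array}{l}q'_{\sigma(i)}=q_i\text{ for all $i$, for some}\\ \text{isomorphism $\sigma$ of Dynkin diagrams.}\end{array}
\]
This is Theorem \ref{thm:main}. For $n\ge3$ it sharpens Rusinko's theorem to an equivalence: $Z_{\mathbf i,\mathbf a}$ and $Z_{\mathbf i',\mathbf a'}$ are birational exactly when $q(\mathbf a)$ and $q(\mathbf a')$ agree up to reversing the order of the coordinates.

On the way we prove that almost every $q$ is determined, up to diagram automorphisms, by the rational Hodge structure of $Z_q$. The closest results we know are the generic Torelli theorems of Usui \cite{Us} and of Hayama and Kanazawa \cite{HK} for one-parameter mirror families of threefolds. They argue at a point of maximal unipotent monodromy, while we use local invariants of a differential operator. A generic theorem says nothing about special members, and for those we use deformation theory. We do not treat partial flag varieties.

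Section \ref{sec:prelim} defines $Z_q$ and lists the facts about flag varieties that we use.

In section \ref{sec:sing} we show that the closure of every $Z_q$ in the flag variety is a Calabi--Yau variety with canonical singularities, and we resolve the singularities at infinity simultaneously.

In section \ref{sec:generic} we find the unique second order operator annihilating the periods, classify its local symmetries, and deduce the generic Torelli theorem.

In section \ref{sec:all} we deform birational equivalences and prove the main theorem.

In section \ref{sec:compare} we return to the families $F_{\mathbf i}$, and show that types $A_1$ and $A_2$ must be excluded.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a simple, simply connected complex group of rank $r$, with Lie algebra $\fg$. Fix opposite Borel subgroups $B^\pm=TU^\pm$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and Chevalley generators $e_i,f_i$. For each positive root choose root vectors with $[e_\alpha,f_\alpha]=\alpha^\vee$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots, and let $(\ ,\ )$ be a positive multiple of the Killing form. Put
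\[
X=B^-\backslash G,\qquad N=\dim X,\qquad d=N-1.
\]
We assume $r\ge2$ unless we say otherwise. The condition $N\ge4$ excludes exactly the types $A_1$ and $A_2$.

Let $L_i$ be the line bundle on $X$ whose sections form the irreducible module $V_i$ of highest weight $\varpi_i$. Let $p_i\in V_i$ be a highest weight vector. Let $\bar p_i$ be a lowest weight vector of the fundamental module with lowest weight $-\varpi_i$. To treat these $2r$ sections together we put $p_{r+i}=\bar p_i$, and write $p_a\in V_a=H^0(X,L_a)$ for $1\le a\le 2r$. Their divisors $D_a$ are the Schubert and opposite Schubert divisors. Put $p_+=\prod p_i$ and $p_-=\prod\bar p_i$. The divisor $D=\sum D_a$ is anticanonical, so $\Omega=1/(p_+p_-)$ is a $T$-invariant volume form on $R=X\setminus D$.

The functions $u_i=f_ip_i/p_i$ and $\bar u_i=e_i\bar p_i/\bar p_i$ have weights $-\alpha_i$ and $\alpha_i$. They satisfy
\begin{equation}\label{eq:char}
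e_ju_i=f_j\bar u_i=\delta_{ij}.
\end{equation}
We identify $S=(\bC^*)^r$ with the adjoint torus by means of the simple roots.

\begin{definition}[\cite{R1,BK}]
For $q\in S$ put
\[
W^+=\sum u_i,\qquad W_q^-=\sum q_i\bar u_i,\qquad W_q=W^++W^-_q .
\]
Let $Z_q\subset R$ be the hypersurface $W_q=1$. Its closure $\oZ_q\subset X$ is the anticanonical divisor $p_+p_-(1-W_q)=0$. Let $\cZ\to S$ be the family of these closures, and let $\omega_q$ be the residue of $\Omega/(1-W_q)$.
\end{definition}

All of this is defined over $\bQ$. The cocharacter $\rho^\vee$ identifies the level set $W_q=t$ with $Z_{q/t^2}$, for $t\ne0$. Primes will denote the same objects for a second group $G'$.

\begin{definition}
We write $q\approx q'$ if there is an isomorphism $\sigma$ from the Dynkin diagram of $G$ to that of $G'$ with $q'_{\sigma(i)}=q_i$ for all $i$.
\end{definition}

Such a $\sigma$ lifts to an isomorphism $G\to G'$ matching the Chevalley generators. So $q\approx q'$ implies $Z_q\cong Z'_{q'}$.

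The $U^+$-orbits and the $U^-$-orbits in $X$ are affine spaces, and they meet transversally. We call their intersections \emph{strata}. The closures of the strata are the Richardson varieties. Each Richardson variety $E$ is normal and has $H^k(E,\OO_E)=0$ for $k>0$ \cite{BL}. The schemes $D_a\cap\bigcup_{b\ne a}D_b$ are reduced, by compatible Frobenius splitting \cite[2.3]{BrK}.

A reduced word $\mathbf i$ gives an open embedding
\[
(\bC^*)^N\to R,\qquad z\mapsto B^-\exp(z_1e_{i_1})\cdots\exp(z_Ne_{i_N}).
\]
We scale $\Omega$ so that it is $\bigwedge dz_k/z_k$ in this chart; see \cite[Section 7]{R1} and \cite[Section 2]{Lam}. The $u_i$ and $\bar u_i$ become Laurent polynomials with positive coefficients. For $\lambda\in\bR_{\ge0}^r$, let $\Delta(\lambda)$ be the set of $\xi\in\bR^N$ such that $\langle m,\xi\rangle+\langle\beta,\lambda\rangle\ge0$ for every monomial $q^\beta z^m$ of $W_q$. We view $\lambda$ as the element of $\ft$ with $\alpha_i(\lambda)=\lambda_i$. For integral $\lambda$, the number of lattice points of $\Delta(\lambda)$ is the dimension of the module of highest weight $\lambda$ for the Langlands dual Lie algebra \cite{BZ,BK}. In particular $\Delta(0)=\{0\}$, so the origin is interior to the Newton polytope of $W_q$. By Weyl's formula, $\Delta(\lambda)$ has volume
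\[
\mathsf w(\lambda)=\prod_{\alpha>0}\alpha(\lambda)/\alpha(\rho^\vee).
\]

\begin{example}\label{ex:A2}
For $G=SL_3$ and $\mathbf i=(1,2,1)$,
\[
W_q=z_1+z_2+z_3+\frac{q_1}{z_3}+q_2\,\frac{z_1+z_3}{z_1z_2}.
\]
\end{example}

\section{Singularities of $\oZ_q$}\label{sec:sing}

We treat separately the points of $D$ and the points of $R$.

\subsection{Singularities Along the Boundary}
Let $H\subset X\times X$ be the closure of the hypersurface $W^+(x)+W_1^-(y)=1$. Then $\oZ_q$ is the inverse image of $H$ under $j_q(x)=(x,xq)$. By \eqref{eq:char}, the group $U^+\times U^-$ changes $W^+(x)+W_1^-(y)$ by an additive character. Let $U^0$ be the kernel of this character. It preserves $H$, and it is transitive on the part of $H$ inside the product of the two open cells.

\begin{lemma}\label{lem:transverse}
For $x\in D$ and any $q$, the $U^0$-orbit of $j_q(x)$ is $xU^+\times xU^-$, and $j_q$ is transverse to it at $x$.
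\end{lemma}
\begin{proof}
By symmetry we may assume that $xU^+$ is not the open cell. Its $T$-fixed point is then fixed by a simple root subgroup of $U^+$. So the character is non-trivial on the stabilizer of $j_q(x)$, and the orbits of this point under $U^0$ and $U^+\times U^-$ agree. Both claims follow, since the cells are $T$-stable and meet transversally.
\end{proof}

\begin{proposition}\label{prop:boundary}
The following hold for every $q\in S$.
\begin{enumerate}
\item $Z_q$ has finitely many singular points.
\item $\oZ_q$ is normal and irreducible, with canonical singularities along $D$. The form $\omega_q$ trivializes its canonical bundle, and $H^k(\oZ_q,\OO)=0$ for $0<k<d$.
\item Both $\oZ_q\cap D$ and $\operatorname{Sing}(\oZ_q)\cap D$ are unions of strata. Along a singular stratum of dimension $d-2$, $\oZ_q$ is locally the product of the stratum and a Du Val singularity, and monodromy fixes each exceptional curve of this singularity.
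\end{enumerate}
Moreover there is a projective morphism $\widehat\cZ\to\cZ$, birational on every fiber and an isomorphism over $R\times S$, such that $\widehat\cZ\to S$ is smooth at all points over $D$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:transverse}, the map $X\times U^0\to X\times X$, $(x,g)\mapsto j_q(x)g$, is smooth for $x$ in a neighborhood of $D$. So $Z_q$ is smooth in that neighborhood. Its complement is closed and misses the ample divisor $D$, hence is finite. This proves (1).

Let $\widehat H\to H$ be a $U^0$-equivariant projective resolution, and put $\widehat\cZ=\cZ\times_H\widehat H$. The map $\cZ\times U^0\to H\times S$ is smooth near $D$, and $\widehat\cZ\times U^0$ is the pullback of $\widehat H\times S$ along it. This gives the last assertion.

For the same reason, $\oZ_q$ is normal and canonical at $x\in D$ if and only if $H$ is so along $xU^+\times xU^-$. This condition does not involve $q$, so it is enough to check it for the closure $Y$ of a general level set $W_1=t$. Take a resolution $\widetilde X\to X$ on which $W_1$ is a morphism to $\bP^1$. A divisor along which $\Omega$ has a pole is toric for the chart $(\bC^*)^N$, and the pole is simple. The function $W_1$ has a pole along every toric divisor, because the origin is interior to its Newton polytope. So the only pole of $\Omega/(t-W_1)$ on $\widetilde X$ is a simple pole along the smooth strict transform of $Y$. Hence $(X,Y)$ is purely log terminal, and $Y$ is normal and log terminal \cite[5.50, 5.51]{KM}. Being Gorenstein, it is canonical. The rest of (2) follows from (1), adjunction, and the sequence $0\to K_X\to\OO_X\to\OO_{\oZ_q}\to0$.

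Finally, $H$ is analytically locally the product of a $U^0$-orbit and a slice. By transversality, $\oZ_q$ is locally the product of the corresponding stratum and the same slice. If the slice is a singular surface, it is Du Val by (2). Its exceptional curves then form a finite covering of the orbit. The orbit is an affine space, so this covering and its pullback to the stratum are trivial.
\end{proof}

We write $\hZ_q$ for the fibers of $\widehat\cZ$, and $S^\circ\subset S$ for the dense open set over which they are smooth.

\subsection{Singularities in the Interior}
The proof below uses the relation between critical points of $W_q$ and the Toda lattice, as in \cite{Giv,R1}.

\begin{proposition}\label{prop:interior}
If $N\ge4$, every $\hZ_q$ is terminal and $\bQ$-factorial.
\end{proposition}
\begin{proof}
For $x\in R$ define $\varphi\in\fg^*$ by $\varphi(\xi)=(\xi W^+)(x)$. This is the image of $dW^+$ under the Springer map $T^*X\to\fg^*$, so it is nilpotent. On the critical scheme of $W_q$ we have $dW^+=-dW_q^-$. There $u_i=q_i\bar u_i$ and
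\[
\varphi(e_i)=1,\qquad\varphi(f_i)=-q_i,\qquad\varphi|_\ft=-\sum u_i\alpha_i,
\]
while $\varphi$ vanishes on the other root vectors. Such an element is regular, and the Springer map is an isomorphism over the regular nilpotent orbit. So $(u_1,\dots,u_r)$ embeds the singular scheme of $Z_q$ in the subscheme of $\bC^r$ given by
\begin{equation}\label{eq:toda}
2\sum u_i=1,\qquad\sum(\alpha_i,\alpha_j)u_iu_j=\sum(\alpha_i,\alpha_i)q_i .
\end{equation}
These two equations say that $W_q=1$ and $(\varphi,\varphi)=0$.

Thus at a singular point the Hessian of $W_q$ has rank at least $N-r+1\ge3$. The singularity is isolated and of the form $x_1x_2=f(x_3,\dots,x_N)$, so it is terminal. If $d\ge4$ it is factorial, by Grothendieck's theorem on isolated complete intersection singularities.

If $d=3$ then $r=2$, and \eqref{eq:toda} has length two. So a singular $Z_q$ has either one point of type $x_1x_2=x_3^2+x_4^3$, which is factorial, or at most two nodes. Near the $k$-th node let $c_k(q)$ be the critical value of $W_q$. Then $q_i\,\partial c_k/\partial q_i$ is the value of $u_i$ at the node. Distinct nodes give distinct points of the line $2(u_1+u_2)=1$, so the $dc_k$ are linearly independent. The period of $\omega$ over the $k$-th vanishing sphere is a unit times $1-c_k$. Hence these spheres are independent in the homology of a nearby smooth fiber. A Weil divisor that is not Cartier at the nodes would give a $4$-chain bounding a non-trivial combination of them. So there is no such divisor.
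\end{proof}

\section{Classification of Very General Members}\label{sec:generic}

By a \emph{period} we mean a local function $q\mapsto\int_\gamma\omega_q$ on $S^\circ$, where $\gamma$ is a flat family of classes in $H_d(\hZ_q,\bC)$.

\subsection{The Second Order Picard--Fuchs Operator}
Put $\theta_i=q_i\,\partial/\partial q_i$ and
\begin{gather*}
\vartheta=2\sum\theta_i,\qquad\Box=\sum(\alpha_i,\alpha_j)\theta_i\theta_j,\qquad\Phi=\sum(\alpha_i,\alpha_i)q_i,\\
\cP=\Box-\Phi\cdot(\vartheta+1)(\vartheta+2).
\end{gather*}
The first lemma is the Laplace transform of the quantum Toda equation. Its proof follows Rietsch \cite{R2}.

\begin{lemma}
The operator $\cP$ annihilates every period.
\end{lemma}
\begin{proof}
For $c\in\bC$, the expressions $\phi=e^{cW^+}/p_+$ and $\bar\phi=e^{cW_q^-}/p_-$ are sections of $K_X^{1/2}$ over $R$. The Casimir element acts on such sections by $-(\rho,\rho)$. With $h_k$ an orthonormal basis of $\ft$, this says
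\[
\sum_k\bigl(h_k-\rho(h_k)\bigr)^2\bar\phi+\sum_{\alpha>0}(\alpha,\alpha)e_\alpha f_\alpha\bar\phi=0 .
\]
The first sum is $\Box\bar\phi$. By \eqref{eq:char} we have $e_i\phi=c\phi$ and $f_i\bar\phi=cq_i\bar\phi$, while $f_\alpha\bar\phi=0$ if $\alpha$ is not simple. Multiply by $\phi$ and apply Cartan's formula. With $\beta=\sum(\alpha_i,\alpha_i)q_i\,\iota_{e_i}\Omega$ we get
\[
\bigl(\Box f(W_q)-\Phi f''(W_q)\bigr)\Omega=-d\bigl(f'(W_q)\beta\bigr)
\]
for $f(w)=e^{cw}$. Comparing coefficients of $c$ and $c^2$ shows that this holds for every $f$.

Take $f(w)=1/(t-w)$, and integrate over the tube around a cycle in $Z_q$. The integral $\Pi(q,t)$ satisfies $\Box\Pi=\Phi\,\partial_t^2\Pi$ and $\Pi(q,t)=t^{-1}\Pi(q/t^2,1)$. Setting $t=1$ shows that the class $\cP\omega$ lies in the kernel of $H^d(\hZ_q)\to H^d(Z_q)$. Over a dense open set, this kernel is a subvariation of Hodge structure with no $(d,0)$ part. It has a complementary subvariation, which contains $\omega$ and all its derivatives. So $\cP\omega=0$.
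\end{proof}

The next proof reads off the volume of $\Delta(\lambda)$ from a period, in the manner of \cite{AGIS}.

\begin{proposition}\label{prop:unique}
No non-zero operator of order at most one, with holomorphic coefficients on a ball in $S^\circ$, annihilates all periods. If $N\ge4$, every such operator of order two that annihilates all periods is a function times $\cP$.
\end{proposition}
\begin{proof}
The Gauss--Manin connection is algebraic, so the linear relations among the derivatives of $\omega$ are defined over $\bC(q)$. It is therefore enough to consider a non-zero annihilating operator $Q=\sum_\beta q^\beta Q_\beta(\theta)$ with polynomial coefficients.

For positive $q$ let $\Vol(q)$ be the integral of $\Omega$ over $\{z\in\bR_{>0}^N:W_q\le1\}$. The function $W_q$ is proper and strictly convex in $\log z$. When its minimum is less than $1$, the boundary of this region is a sphere in $Z_q$, and $\vartheta\Vol$ is up to sign the period over that sphere. So $Q\vartheta\Vol=0$ there.

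Put $q_i=e^{-n\lambda_i}$ and $z_k=e^{-n\xi_k}$, with all $\lambda_i>0$. The region lies between two polytopes, obtained from $\Delta(\lambda)$ by shifting each inequality by $O(1/n)$. Hence $n^{-N}\Vol\to\mathsf w(\lambda)$ locally uniformly as $n\to\infty$, and all derivatives in $\lambda$ converge as distributions. Note that $\theta_i=-n^{-1}\partial_i$, where $\partial_i=\partial/\partial\lambda_i$.

Restrict $\lambda$ to an open set on which a single exponent $\beta$ of $Q$ minimizes $\langle\beta,\lambda\rangle$. Let $Q_0$ be the homogeneous part of $Q_\beta$ of lowest degree, say $k$. Multiply $Q\vartheta\Vol=0$ by $n^{k+1-N}q^{-\beta}$. The terms with other exponents have exponentially small coefficients, so in the limit
\[
Q_0(\partial)\,(\partial_1+\dots+\partial_r)\,\mathsf w=0 .
\]
The annihilator of $\mathsf w$ is generated by the Weyl group invariants of positive degree \cite{St}. The quotient by it is the cohomology ring of the dual flag variety, in which $\sum\partial_i$ is an ample class. By the hard Lefschetz theorem, multiplication by this class is injective in degrees $k<N/2$. For $N=4$ it is also injective in degree $2$, being a surjection between two-dimensional spaces.

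There is no invariant of degree one, so $k\ge2$. If $N\ge4$ and $Q$ has order two, then $Q_0$ is a multiple of the quadratic invariant $\Box$. In particular the coefficient of $\theta_1^2$ in $Q$ is non-zero. As this holds for every non-zero $Q$, the annihilating operators of order at most two form a line over $\bC(q)$.
\end{proof}

\subsection{Classification of Equivalences of $\cP$}
Scale the invariant form so that $2\rho^\vee$ has length one. Let $\beta_i$ be the restriction of $\alpha_i$ to the orthogonal complement of $\rho^\vee$. Then $(\beta_i,\beta_j)=(\alpha_i,\alpha_j)-4$, and the $\beta_i$ are the vertices of a simplex with the origin in its interior. For $y$ in this complement put
\[
q_i=t^{-2}e^{\beta_i(y)},\qquad\nu(y)=\sum(\alpha_i,\alpha_i)e^{\beta_i(y)},\qquad\tau=t^2,\qquad h=\tau-\nu .
\]
Then $\vartheta=-t\partial_t$ and $\Box=\nabla_y^2+\vartheta^2$, so
\begin{equation}\label{eq:L}
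t^{-1}\circ\cP\circ t=\nabla_y^2+h\,\partial_t^2+3t\,\partial_t+1 .
\end{equation}

We use classical invariants of second order operators, which go back to Cotton \cite{Cot}. An operator with non-degenerate symbol is uniquely of the form $\nabla^2_g+\kappa^\sharp+c$. Here $g$ is a holomorphic metric, $\kappa^\sharp$ is the vector field dual to a one-form $\kappa$, and $c$ is a function. Conjugating by a function $\mu$ adds $2\,d\log\mu$ to $\kappa$. Multiplying on the left by $\mu$ replaces $g$ by $g/\mu$ and adds $\frac{r-2}2\,d\log\mu$ to $\kappa$. So both operations preserve the conformal class of $g$ and the two-form $\Xi=d\kappa$. For \eqref{eq:L},
\begin{equation}\label{eq:inv}
g=dy^2+\frac{dt^2}h,\qquad\kappa=\frac{dh}{2h}+\frac{t\,dt}h,\qquad\Xi=\frac{d\nu\wedge d\tau}{2(\tau-\nu)^2}.
\end{equation}

\begin{definition}
An \emph{equivalence} is a biholomorphism $\psi$ from a connected open subset of $S$ to one of $S'$ such that $\psi^*\cP'=\mu_1\circ\cP\circ\mu_2$ for nowhere vanishing functions $\mu_1,\mu_2$.
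\end{definition}

\begin{proposition}\label{prop:rank3}
If $r\ge3$, every equivalence is induced by an isomorphism of Dynkin diagrams.
\end{proposition}
\begin{proof}
We work near a general point, and pull back primed functions by $\psi$.

First we check that $|d\nu|^2$ is not a function of $\nu$ and $\tau$. Write $\nu=\sum\nu_i$, where $\nu_i=(\alpha_i,\alpha_i)e^{\beta_i}$. The cubic monomials in the $\nu_i$ are linearly independent, because the $\beta_i$ are affinely independent. The coefficient of $\nu_1^2\nu_2$ in $d|d\nu|^2\wedge d\nu$ is $2(\alpha_1,\alpha_1-\alpha_2)\,\beta_1\wedge\beta_2$. This is non-zero since $r\ge3$.

As $\psi$ preserves $\Xi$, both $\nu'$ and $\tau'$ are functions of $\nu$ and $\tau$. Their differentials are orthogonal, so
\[
\frac{\partial\nu'}{\partial\nu}\frac{\partial\tau'}{\partial\nu}\,|d\nu|^2+\frac{\partial\nu'}{\partial\tau}\frac{\partial\tau'}{\partial\tau}\,4\tau(\tau-\nu)=0 .
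\]
Both products of derivatives must vanish. So $(\nu',\tau')$ is either $(m_1(\nu),m_2(\tau))$ or $(m_2(\tau),m_1(\nu))$, for some functions $m_1,m_2$. Invariance of $\Xi$ now reads
\[
\frac{\dot m_1(\nu)\,\dot m_2(\tau)}{(m_2(\tau)-m_1(\nu))^2}=\pm\frac1{(\tau-\nu)^2},
\]
with the minus sign in the second case. The left side $\Lambda$ satisfies $\partial_\nu\partial_\tau\log\Lambda=-2\Lambda$, which rules out the minus sign. Integrating in each variable shows that $m_1$ and $m_2$ are fractional linear. Comparing poles shows that they are equal, say to $x\mapsto(ax+b)/(cx+e)$ with $ae-bc=1$.

Now $\psi$ preserves the level sets of $\tau$, hence also the curves orthogonal to them. So $y'$ depends only on $y$, and so does the factor $\mu$ in $\psi^*g'=\mu g$. Since $dt^2/h=d\tau^2/(4\tau(\tau-\nu))$, comparing the $d\tau^2$ terms gives
\[
\mu=\frac{\tau\,(c\nu+e)}{(c\tau+e)^2(a\tau+b)} .
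\]
This is independent of $\tau$ only if $b=c=0$, and then $\mu=1$. Therefore $y\mapsto y'$ is an affine isometry, $t'/t$ is constant, and $\nu'/\tau'=\nu/\tau$.

In logarithmic coordinates $\psi$ is thus an affine isometry $\ft\to\ft'$ with $\psi^*\Phi'=\Phi$. By linear independence of exponentials, its linear part matches the simple roots through a bijection $\sigma$, and $(\alpha'_{\sigma(i)},\alpha'_{\sigma(i)})q'_{\sigma(i)}=(\alpha_i,\alpha_i)q_i$. As $\psi$ is an isometry, $\sigma$ is an isomorphism of diagrams and $q'_{\sigma(i)}=q_i$.
\end{proof}

\begin{proposition}\label{prop:rank2}
If $G=G'$ has type $B_2$ or $G_2$, every equivalence is the identity.
\end{proposition}
\begin{proof}
Here $y$ is one variable, $\beta_1=b_1y$ and $\beta_2=-b_2y$ with $b_1,b_2>0$. Put $\delta=b_1-b_2$ and $b=b_1b_2$. Then $\delta\ne0$ because the two root lengths differ, and $b=4-(\alpha_1,\alpha_2)>4$. Writing dots for $d/dy$, we have $\ddot\nu=\delta\dot\nu+b\nu$. The functions $\epsilon=h/\tau$ and $\eta=\dot\nu/\tau$ are affine linear coordinates on the $(q_1,q_2)$-plane. Put
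\[
\zeta=\ddot\nu/\tau=\delta\eta+b(1-\epsilon),\qquad\chi=\epsilon/\eta^2,\qquad\Theta=\zeta^2-\delta\zeta\eta+(2-b+\epsilon)\eta^2 .
\]

\emph{Step 1: more invariants.} Let $K$ be the Gauss curvature of $g$. In dimension two, the functions
\[
f=\Xi/\mathrm{vol}_g,\qquad P=c-\tfrac12\operatorname{div}\kappa^\sharp-\tfrac14|\kappa|^2,\qquad Q=2K-\nabla_g^2\log f+12P
\]
are unchanged by conjugation, and are multiplied by $\mu$ when the operator is. (The sign of $f$ will not matter.) From \eqref{eq:inv} we compute
\begin{gather*}
f=\frac{t\dot\nu}{h^{3/2}},\qquad P=\frac{\ddot\nu}{4h}+\frac{5\dot\nu^2}{16h^2},\qquad K=-\frac{\ddot\nu}{2h}-\frac{3\dot\nu^2}{4h^2},\\
\nabla_g^2\log f=\frac{d^2\log\dot\nu}{dy^2}+\frac{2\ddot\nu}h+\frac{9\dot\nu^2}{4h^2}-2-\epsilon+\frac3\epsilon .
\end{gather*}
Hence $f^2=\eta^2/\epsilon^3$, $16P=(5+4\zeta\chi)\eta^2/\epsilon^2$ and $Q=(\chi\Theta-3)/\epsilon$. So an equivalence $\psi$ preserves the rational functions
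\begin{align*}
I&=\frac{f^2}{(16P)^2}=\frac\chi{(5+4\zeta\chi)^2},\\
J&=\frac1I\Bigl(\frac{16PQ}{f^2}+15\Bigr)=(5+4\zeta\chi)^2(5\Theta-12\zeta+4\zeta\Theta\chi),
\end{align*}
and the rational tensor
\[
16I^3Pg=\frac{\epsilon\,dy^2+(dt/t)^2}{\eta^4(5+4\zeta\chi)^5}.
\]
Along the line $\epsilon=0$ the function $I$ has a simple zero, and $J$ restricts to the quadratic polynomial
\[
J_0(\eta)=25\bigl((5b-12)(\delta\eta+b)+5(2-b)\eta^2\bigr).
\]
So $(I,J)$ are local coordinates at a general point of the line. On the line we have $2\,dt/t=\eta\,dy$ and $d\eta=-(\eta-b_1)(\eta+b_2)\,dy$. So the tensor restricts to a non-zero constant times
\begin{equation}\label{eq:quad}
\frac{d\eta^2}{\eta^2(\eta-b_1)^2(\eta+b_2)^2}.
\end{equation}

\emph{Step 2: the line corresponds to itself.} Since $\psi$ preserves the algebraically independent functions $I$ and $J$, its graph lies in an irreducible algebraic surface. Let $C$ be a smooth projective model of this surface, on which both projections to $\bP^2$ are morphisms. Primes now denote pullbacks by the second projection. The invariants above have the same pullback under both projections.

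Choose a curve $\Gamma\subset C$ that the first projection maps onto the line $\epsilon=0$. Write $\ord$ for the order along $\Gamma$, and put $e=\ord\epsilon>0$. Then $\ord I=e$, the function $J$ is finite and non-constant on $\Gamma$, and $\ord\Xi=-e-1$. Up to a constant,
\[
\Xi=\frac{\eta'}{\epsilon'}\;d\log\frac{q_1'}{\epsilon'}\wedge d\log\frac{q_2'}{\epsilon'} .
\]
The wedge product has at most a simple pole, so $\ord(\epsilon'/\eta')\ge e$.

If $\ord\eta'<0$, then $\ord\chi'>e$ and $\ord(\zeta'\chi')>0$. This gives $\ord I>e$, which is false. So $\ord\eta'\ge0$ and $\ord\epsilon'>0$.

Suppose that $\ord\chi'\le0$. Then $\eta'$ vanishes on $\Gamma$, so $\zeta'=b$ and $\Theta'=b^2$ there. If $\ord\chi'<0$ then $J$ has a pole along $\Gamma$, and if $\ord\chi'=0$ then $\ord I\le0$. Both are impossible.

So $\ord\chi'>0$, and $J_0(\eta')=J_0(\eta)$ on $\Gamma$. In particular the second projection also maps $\Gamma$ onto the line.

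\emph{Step 3.} On $\Gamma$, either $\eta'=\eta$ or $\eta'+\eta$ is constant. In the second case \eqref{eq:quad} is invariant under a reflection, which must permute $-b_2$, $0$ and $b_1$. This contradicts $b_1\ne b_2$. So the two projections agree on $\Gamma$. They also pull back the local coordinates $(I,J)$ to the same functions, so they agree on $C$.
\end{proof}

\subsection{The Generic Torelli Theorem}
\begin{theorem}\label{thm:generic}
Let $N\ge4$. For $q$ outside a subset of $S$ of measure zero, the following holds. Let $G'$ have $N'=N$ and $r'\le r$, let $q'\in S'$, and let $\widetilde Z'$ be a resolution of $\oZ'_{q'}$. Suppose that some morphism of Hodge structures $H^d(\widetilde Z',\bQ)\to H^d(\hZ_q,\bQ)$ is non-zero on $H^{d,0}$. Then $q\approx q'$. This applies in particular if $Z_q$ and $Z'_{q'}$ are birational.
\end{theorem}
\begin{proof}
The hypothesis does not depend on the resolution, and there are finitely many $G'$. Partition $S'$ into smooth locally closed pieces over which $\cZ'$ has a simultaneous resolution. Cover $S^\circ$ and these pieces by countably many balls. Fix two balls, and a linear map $\varphi$ between the rational cohomology groups over them. The pairs $(q,q')$ with $\varphi(\omega'_{q'})\in\bC^*\omega_q$ form a locally closed analytic set, which is a countable union of manifolds. By Sard's theorem, almost every $q$ is a regular value of the projections of all these manifolds to $S^\circ$.

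For such $q$, the hypothesis gives a holomorphic map $\psi$ from a ball around $q$ to one piece of $S'$, with $\psi(q)=q'$. It also gives a nowhere vanishing function $\mu$ such that every period has the form $\mu\cdot(\Pi'\circ\psi)$, with $\Pi'$ a period over that piece.

If $\psi$ had generic rank less than $r$, a vector field $\xi$ along its fibers would give a first order operator $\xi\circ\mu^{-1}$ annihilating all periods. Proposition \ref{prop:unique} forbids this. So $r'=r$, and $\psi$ is a local biholomorphism at a general point. There $\psi^*\cP'\circ\mu^{-1}$ annihilates all periods, so $\psi$ is an equivalence by the same proposition. If $r=2$, then $N=N'$ forces $G\cong G'$. Now Propositions \ref{prop:rank3} and \ref{prop:rank2} and analytic continuation show that $\psi$ is induced by an isomorphism of diagrams.
\end{proof}

\section{Classification of All Members}\label{sec:all}

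In this section $N\ge4$. Given a birational equivalence between $Z_q$ and $Z'_{q'}$, we move $q$ along a curve and show that $q'$ can be moved with it.

\subsection{Deformation of Minimal Models}
The argument in this subsection follows Koll\'ar and Mori \cite[Sections 11, 12]{KM92}. We use the following case of \cite[Theorem 4.1]{dFH}. Let $\cX\to C$ be flat and projective, with $\cX$ normal and $C$ a smooth affine curve. Assume that the fiber $\cX_0$ is $\bQ$-factorial and terminal, and that $N^1(\cX/C)\to N^1(\cX_0)$ is surjective. Then each divisorial contraction or flip for $K_\cX$ over $C$ induces on $\cX_0$ either an isomorphism or a step of the same kind, and the surjectivity persists. Also $\cX$ is $\bQ$-factorial and terminal near $\cX_0$ \cite[Section 3]{dFH}.

\begin{proposition}\label{prop:mmp}
Let $(C,0)\to(S,q)$ be a map from a smooth pointed curve. Let $\hY$ be a projective $\bQ$-factorial terminal variety with trivial canonical class, birational to $Z_q$. After replacing $C$ by an \'etale neighborhood of $0$, there is a flat projective family over $C$ with central fiber $\hY$ that is birational over $C$ to $\cZ\times_SC$.
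\end{proposition}
\begin{proof}
Every central fiber below has rational singularities and is birational to $\oZ_q$. So it has $H^2(\OO)=0$, and its line bundles extend to the family over an \'etale neighborhood of $0$. We pass to such neighborhoods freely.

By Proposition \ref{prop:interior}, the quoted theorem applies to $\widehat\cZ\times_SC$. Run a minimal model program for this variety over $\cZ\times_SC$ \cite{BCHM}. Its canonical class is represented by an effective exceptional divisor, which the program contracts. We obtain a family $\cX$ with $K_\cX\sim0$ and with $\cX_0$ $\bQ$-factorial and terminal.

Birational $\bQ$-factorial terminal minimal models are connected by flops \cite{Kaw}. So it remains to extend one flop $\cX_0\to Y_1\leftarrow Y^+$ to the family. The pullbacks of ample line bundles from $Y_1$ have no higher cohomology, by Kawamata--Viehweg vanishing. So their sections extend, and define a small contraction $\cX\to\cY_1$ with central fiber $\cX_0\to Y_1$. Extend to $\cX$ a line bundle whose transform on $Y^+$ is ample over $Y_1$. Let $\cX^+\to\cY_1$ be its relative ample model, which exists by \cite{BCHM} and is small.

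The variety $Y_1$ is terminal. By inversion of adjunction $(\cY_1,Y_1)$ is purely log terminal, and hence so is $(\cX^+,\cX_0^+)$. Thus $\cX^+_0$ is normal and crepant over $Y_1$, and therefore small over $Y_1$. The transform of the chosen line bundle is ample on it over $Y_1$, so $\cX_0^+=Y^+$.
\end{proof}

\subsection{Preservation of Boundary Divisors}
Fix $q$, put $Y=\oZ_q$, and let $\pi:\hY\to Y$ be a projective crepant birational morphism with $\hY$ $\bQ$-factorial and terminal \cite{BCHM}. Divisors on a Calabi--Yau variety need not survive a deformation \cite{Wil}. We show that those we need do survive.

Let $Y^*\subset Y$ be open with complement of codimension at least three, and put $M=\pi^{-1}(Y^*)$. By Proposition \ref{prop:boundary} and the normality of Richardson varieties, we can choose $Y^*$ so that $M$ is smooth and the following holds. Each prime divisor $P\subset M$ lying over $D$ maps onto $E\cap Y^*$ for a Richardson variety $E$, either isomorphically or as a $\bP^1$-bundle. We call these $P$ \emph{boundary divisors}.

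\begin{lemma}\label{lem:vanishing}
We have $H^1(M,\OO_M)=0$, and $H^1(M,\OO_M(P))=0$ for every boundary divisor $P$.
\end{lemma}
\begin{proof}
The variety $Y$ is Cohen--Macaulay, so $\OO_Y$ has depth at least three along $Y\setminus Y^*$. Hence $\Ext^1_{Y^*}(\mathcal F,\OO)=\Ext^1_Y(\mathcal F,\OO)$ for every coherent sheaf $\mathcal F$ on $Y$. Since $R\pi_*\OO_M=\OO_{Y^*}$, the case $\mathcal F=\OO_Y$ gives the first claim.

Over $Y^*$ we have $R\pi_*\OO_P=\OO_E$, so $R\pi_*\OO_M(-P)$ is the ideal sheaf $\mathcal I_E$. Both canonical bundles are trivial. Grothendieck duality for $\pi$ and Serre duality on $Y$ give
\[
H^1(M,\OO_M(P))=\Ext^1_{Y^*}(\mathcal I_E,\OO)=\Ext^1_Y(\mathcal I_E,\OO)=H^{d-1}(Y,\mathcal I_E)^* .
\]
This vanishes because $H^{d-2}(E,\OO_E)=0$ and $H^{d-1}(Y,\OO_Y)=0$. Here we use $d\ge3$.
\end{proof}

Put $A=\bC[[s]]$. Let $\widehat\cY\to\Spec A$ be any flat projective family with central fiber $\hY$.

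\begin{lemma}\label{lem:lift}
The family $\widehat\cY$ maps birationally onto an anticanonical divisor $\cY\subset X_A$ with central fiber $Y$. There are lifts $\tp_a\in V_a\otimes A$ of the $p_a$ with the following property. For $a\ne b$, the sections $\tp_a$ and $\tp_b$ have the same zero set on $\cY$ near the generic point of each component of $D_a\cap D_b$.
\end{lemma}
\begin{proof}
We have $H^1(X,T_X)=0$ and $H^2(X,T_X\otimes K_X)=H^2(X,\Omega_X^{N-1})=0$. So $H^1(\hY,\pi^*T_X)=H^1(Y,T_X|_Y)=0$, and $\hY\to X$ extends to a morphism $\widehat\cY\to X_A$. The image cycle has the reduced central fiber $Y$, which gives the first claim.

Let $M_n$ be the thickening of $M$ in $\widehat\cY$ defined by $s^{n+1}=0$. Since $H^1(M,\OO_M)=0$, a line bundle on $M$ has at most one lift to $M_n$. For a boundary divisor $P$, some power of $\OO_M(P)$ extends to a line bundle on $\hY$, and then to $\widehat\cY$ because $H^2(\hY,\OO)=0$. The obstruction to lifting a line bundle from $M_n$ to $M_{n+1}$ is additive, with values in a complex vector space. So $\OO_M(P)$ itself lifts to every $M_n$. By Lemma \ref{lem:vanishing} its canonical section lifts too, giving compatible divisors $P_n\subset M_n$.

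Write $\sum m_{a,P}P$ for the divisor of $p_a$ on $M$. By uniqueness of lifts, $\sum m_{a,P}P_n$ is the divisor of a section of $L_a$ on $M_n$, and these sections can be chosen compatibly. The bundle $L_a\otimes K_X$ has no cohomology, by Bott's theorem. So $H^0(M,L_a)=H^0(Y,L_a)=V_a$, and by induction $H^0(M_n,L_a)=V_a\otimes A/s^{n+1}$. This defines $\tp_a$.

A component of $D_a\cap D_b$ is a divisor on $Y$, with a strict transform $P$. At its generic point $\widehat\cY\to\cY$ is an isomorphism. There $\tp_a^{\,m_{b,P}}$ and $\tp_b^{\,m_{a,P}}$ generate the same ideal modulo every power of $s$. By Krull's intersection theorem they generate the same ideal.
\end{proof}

\subsection{Preservation of the Equation}
For $i\le r$ consider the $\bP^1$-fibration of $X$ on whose fibers $L_j$ has degree $\delta_{ij}$, $1\le j\le r$. Put $m_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle$. For $v,w\in V_i$, the Wronskian $\Wr_i(v,w)=v\,dw-w\,dv$ along the fibers is a section of $\bigotimes_{j\ne i}L_j^{m_{ij}}$. It is $G$-equivariant, and it vanishes exactly on the fibers where $v$ and $w$ have a common zero. The prime divisor $D_i$ is not a union of fibers, so the kernel of $\Wr_i(p_i,\cdot)$ is $\bC p_i$. The section $\Wr_i(p_i,f_ip_i)$ is a highest weight vector, so we can scale $\Wr_i$ to make
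\[
\Wr_i(p_i,f_ip_i)=\prod_{j\ne i}p_j^{m_{ij}} .
\]
This is a form of an identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ}. We show that it characterizes the Schubert divisors. The weight computation in the proof is in the style of Bravi and Cupit-Foutou \cite{BCF}.

\begin{lemma}\label{lem:rigid}
For $1\le i\le r$ let $\tp_i,\ell_i\in V_i\otimes A$ lift $p_i$ and $f_ip_i$. Suppose that $\Wr_i(\tp_i,\ell_i)=\prod_{j\ne i}\tp_j^{\,m_{ij}}$ for all $i$. Then there is $g\in G(A)$ with $g\equiv1\bmod s$ and $\tp_i=gp_i$ for all $i$.
\end{lemma}
\begin{proof}
Put $V=V_1\oplus\dots\oplus V_r$ and $p=(p_1,\dots,p_r)$. Let $\mathcal T\subset V$ consist of the $v$ for which there are $w_i\in V_i$ with
\begin{equation}\label{eq:tangent}
\Wr_i(v_i,f_ip_i)+\Wr_i(p_i,w_i)=\Bigl(\sum_{j\ne i}m_{ij}\frac{v_j}{p_j}\Bigr)\prod_{j\ne i}p_j^{m_{ij}}\qquad(1\le i\le r).
\end{equation}
Suppose $\tp\equiv p+s^kv\bmod s^{k+1}$. Modulo $s^k$, the difference $\ell_i-f_ip_i$ is then a multiple of $p_i$. After subtracting a multiple of $\tp_i$ from $\ell_i$, we may assume that it is zero. The terms of order $k$ now show that $v\in\mathcal T$. If $v=\xi p$ with $\xi\in\fg$, applying $\exp(-s^k\xi)$ increases $k$. So it suffices to prove $\mathcal T=\fg p$.

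Grade $V$ by letting $V^\gamma$ be the sum over $i$ of the weight spaces of weight $\varpi_i-\gamma$ in $V_i$. By equivariance, $\mathcal T$ is graded, contains $\fg p$, and is stable under the $e_k$. For $\gamma\ne0$ the space $\fg p\cap V^\gamma$ is $\bC f_\gamma p$ if $\gamma$ is a positive root, and zero otherwise. Suppose that $v\in\mathcal T\cap V^\gamma$ is not in $\fg p$, with $\gamma$ of minimal height. Then every $e_kv$ lies in $\fg p$. The height is at least two, since $V^\gamma\subset\fg p$ in lower heights.

\emph{Height two.} As $V^\gamma\ne0$, we have $\gamma=\alpha_i+\alpha_j$ for adjacent nodes, which we label so that $\langle\alpha_j,\alpha_i^\vee\rangle=-1$. The space $V^\gamma$ has dimension two, so it is spanned by $v$ and $f_\gamma p$ and lies in $\mathcal T$. Apply the $i$-th equation \eqref{eq:tangent} to the vector whose only non-zero component is $f_if_jp_j\in V_j$. The right side is non-zero. So $V_i$ has the weight $\varpi_i-2\alpha_i-\alpha_j$. This is the reflection of $\varpi_i-\alpha_j$ in $\alpha_i$, and $\varpi_i-\alpha_j$ is not a weight of $V_i$. We have a contradiction.

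\emph{Height at least three.} Choose $k$ with $n=\langle\gamma,\alpha_k^\vee\rangle>0$. We can arrange that $e_k^nv=0$. Indeed, if $\gamma$ is a root then $e_kf_\gamma p\ne0$, and subtracting a multiple of $f_\gamma p$ from $v$ makes $e_kv=0$. If $\gamma$ is not a root and $e_kv\ne0$, then $e_kv$ is a multiple of $f_\beta p$ for the root $\beta=\gamma-\alpha_k$. The $\alpha_k$-string through $\beta$ runs from $\beta$ down to $\beta-(n-2)\alpha_k$, so $e_k^{n-1}f_\beta p=0$.

For $i\ne k$, the component $v_i$ has weight $-n$ under $\alpha_k^\vee$, and $e_k^n$ is injective on such vectors. So $v_i=0$ for all $i\ne k$. On the other hand some $e_lv$ is non-zero, hence a multiple of $f_\beta p$ for a root $\beta$ of height at least two. Such a root involves at least two simple roots, so $f_\beta p$ has at least two non-zero components. This is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:complete}
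There is $q(s)\in S(A)$ with $q(0)=q$ such that $\cY\cong\oZ_{q(s)}$ over $A$.
\end{proposition}
\begin{proof}
Let $\tD_a\subset X_A$ be the divisor of $\tp_a$. It is normal, because $D_a$ is. For $a\ne b$, the scheme $\tD_a\cap\tD_b$ is flat and proper over $A$ with reduced central fiber. So each of its components passes through the generic point of a component of $D_a\cap D_b$, and is the only component through that point. By Lemma \ref{lem:lift} it contains $\cY\cap\tD_a$ near that point. The two have the same dimension, so the component lies in $\cY$.

Thus the equation of $\cY$ vanishes on the reduced divisor that $\prod_{b\ne a}\tp_b$ cuts out on $\tD_a$. The quotient is a section of $L_a$ on $\tD_a$, and it lifts to $X_A$ because $H^1(X,\OO_X)=0$. An anticanonical section vanishing on every $\tD_a$ is a multiple of $\prod\tp_a$. So $\cY$ has an equation
\[
c\prod_a\tp_a=\sum_a\ell_a\prod_{b\ne a}\tp_b,\qquad c\in A,\quad\ell_a\in V_a\otimes A .
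\]
We can choose the lifts so that $c$, $\ell_i$ and $\ell_{r+i}$ reduce to $1$, $f_ip_i$ and $q_ie_i\bar p_i$.

Fix $i\le r$. Each component of $\{\tp_i=\ell_i=0\}$ lies in $\cY\cap\tD_i$, and passes through the generic point of a component of $\{p_i=f_ip_i=0\}$. The latter is $B^+$-stable of codimension two, so it lies in a second Schubert divisor $D_j$ with $j\le r$. By Lemma \ref{lem:lift}, the former lies in $\tD_j$. As $\tD_j$ is a union of fibers of the $i$-th fibration, the divisor of $\Wr_i(\tp_i,\ell_i)$ is supported on the $\tD_j$ with $j\le r$ and $j\ne i$. These have independent classes, so $\Wr_i(\tp_i,\ell_i)$ is a unit times $\prod_{j\ne i}\tp_j^{\,m_{ij}}$.

Lemma \ref{lem:rigid}, applied after rescaling the $\ell_i$, gives $g\equiv1$ with $\tp_i=gp_i$. By symmetry there is $\bar g\equiv1$ with $\tp_{r+i}=\bar g\bar p_i$. Factor $g^{-1}\bar g=g_+g_0g_-$ in $U^+(A)T(A)U^-(A)$. Translating by $(gg_+)^{-1}$ and absorbing units, we may assume that $\tp_a=p_a$ for all $a$. The Wronskian relations then give $\ell_i\in Ap_i+Af_ip_i$, and likewise $\ell_{r+i}\in A\bar p_i+Ae_i\bar p_i$. So $\cY$ is the closure of
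\[
c_0=\sum c_iu_i+\sum\bar c_i\bar u_i ,
\]
where $c_0,c_i,\bar c_i\in A$ reduce to $1,1,q_i$. A translation by the torus identifies it with $\oZ_{q(s)}$ for $q_i(s)=c_i\bar c_i/c_0^2$.
\end{proof}

\subsection{Birationality of $Z_q$ and $Z'_{q'}$}
\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be simple groups, with $G$ not of type $A_1$ or $A_2$. For all $q\in S$ and $q'\in S'$, the varieties $Z_q$ and $Z'_{q'}$ are birational if and only if $q\approx q'$.
\end{theorem}
\begin{proof}
We saw in section \ref{sec:prelim} that $q\approx q'$ is sufficient. Conversely, suppose that the varieties are birational. Then $N'=N\ge4$, and by symmetry we may assume $r'\le r$. Choose $v_1,\dots,v_r\in\bC$ algebraically independent over $\bQ(q_1,\dots,q_r)$, and put $q(s)=q+sv$. The coordinates of $q(s)$ are algebraically independent over $\bQ$.

Let $\hY\to\oZ'_{q'}$ be a $\bQ$-factorial terminal crepant model. Apply Proposition \ref{prop:mmp} to $\hY$ and the curve $q(s)$. Then apply Lemma \ref{lem:lift} and Proposition \ref{prop:complete}, for the group $G'$, to the resulting deformation of $\hY$. We obtain $q'(s)\in S'(A)$ with $q'(0)=q'$, such that $Z_{q(s)}$ and $Z'_{q'(s)}$ are birational over $\bC((s))$.

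Almost every point of $S$ has algebraically independent coordinates. So there is an embedding of abstract fields $\iota:\bC((s))\to\bC$ for which $\iota(q(s))$ avoids the exceptional set of Theorem \ref{thm:generic}. Both families are defined over $\bQ$, so $Z_{\iota(q(s))}$ and $Z'_{\iota(q'(s))}$ are birational. That theorem gives an isomorphism $\sigma$ of diagrams with $q'_{\sigma(i)}(s)=q_i(s)$ for all $i$. Now set $s=0$.
\end{proof}

\section{Comparing $Z_q$ with the Families Defined by Rusinko}\label{sec:compare}

Let $G=SL_{n+1}$. The family $F_{\mathbf i}$ of \cite{Rus} consists of hypersurfaces $Z_{\mathbf i,\mathbf a}\subset(\bC^*)^N$. Here $\mathbf a$ runs over the space $P_{\mathbf i}$ of vectors of non-zero coefficients that satisfy the combinatorial box equations.

For the standard word $(1,2,1,\dots,n,\dots,1)$ this is the family of \cite{BCKS}. Its monomials are indexed by the arrows of Givental's triangular graph. Let $q_i(\mathbf a)$ be the product of the coefficients of the two arrows that form the path between the $i$-th and $(i+1)$-st diagonal vertices. By the box equations, a rescaling of the torus turns $Z_{\mathbf i,\mathbf a}$ into the level set at $1$ of Givental's superpotential with parameters $q(\mathbf a)$. By \cite[Section 9]{R1}, this is isomorphic to an open subset of $Z_{q(\mathbf a)}$.

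For any other word, choose a chain of braid moves to the standard one. By \cite[Section 4]{Rus} it identifies the parameter spaces, and corresponding members are birational. We define $q(\mathbf a)$ through this identification. Then $q:P_{\mathbf i}\to(\bC^*)^n$ is surjective, and $Z_{\mathbf i,\mathbf a}$ is birational to $Z_{q(\mathbf a)}$. Theorem \ref{thm:main} now gives the following.

\begin{corollary}\label{cor:rusinko}
Let $n\ge3$, let $\mathbf i$ and $\mathbf i'$ be reduced words, and let $\mathbf a\in P_{\mathbf i}$ and $\mathbf a'\in P_{\mathbf i'}$. Write $q(\mathbf a)=(q_1,\dots,q_n)$. Then $Z_{\mathbf i,\mathbf a}$ and $Z_{\mathbf i',\mathbf a'}$ are birational if and only if $q(\mathbf a')$ is $(q_1,\dots,q_n)$ or $(q_n,\dots,q_1)$. In particular the birational classes in $F_{\mathbf i}$ are in bijection with the points of $(\bC^*)^n/(\bZ/2)$, for every $\mathbf i$.
\end{corollary}

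For $n=1$ the general member is a pair of points, so the statement fails. It also fails for $n=2$, where the members are K3 surfaces and line bundles need not deform.

\begin{proposition}
In type $A_2$ there are $q\not\approx q'$ for which $Z_q$ and $Z_{q'}$ are birational.
\end{proposition}
\begin{proof}
In Example \ref{ex:A2} put $k=z_3/z_1$, $x=z_1+z_3$, $Q_1=q_1(1+k)/k$ and $Q_2=q_2(1+k)$. Then $W_q=x+Q_1/x+z_2+Q_2/z_2$. With $w=xz_2$ fixed, the equation $W_q=1$ is quadratic in $x$. So $Z_q$ is birational to the elliptic K3 surface
\[
y^2=w^2-4w(w+Q_1)(w+Q_2)
\]
over the $k$-line. For general $q$ it has fibers of type $I_2^*$ at $k=0,\infty$ and of type $I_4$ at $k=-1$. Torsion sections inject into the component group $(\bZ/2)^2$ of $I_2^*$, so the section $(w,y)=(-Q_1,Q_1)$ has infinite order. The Picard number is therefore at least $2+6+6+3+1=18$.

By Proposition \ref{prop:unique} the period map has generic rank two. So the very general member has a transcendental lattice $\Lambda$ of signature $(2,2)$. The period map takes values in the space of oriented positive planes in $\Lambda_\bR$ modulo $O(\Lambda)$. It is algebraic by Borel's theorem, so its image contains a dense open set.

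Choose a reflection $g\in O(\Lambda_\bQ)$ that does not preserve $\Lambda$, and an integer $m>0$ such that $mg$ does. For a dense open set of positive planes $\Pi$, both $\Pi$ and $g\Pi$ are periods of members, and they are inequivalent under $O(\Lambda)$. Let $v_1,v_2$ be a basis of a primitive sublattice of $\Lambda$ fixed pointwise by $g$. The planes spanned by $v_1+m^2w_1$ and $v_2+m^2w_2$, with $w_1,w_2\in\Lambda$, are dense. Choose $\Pi$ of this form in our open set.

Then $g(\Pi\cap\Lambda)=g\Pi\cap\Lambda$. At primes not dividing $m$ this is clear. At the other primes it holds because the two spanning vectors and their images are congruent to $v_1,v_2$ modulo $m$. So the K3 surfaces with periods $\Pi$ and $g\Pi$ have Picard number $20$ and isometric oriented transcendental lattices. By Shioda and Inose \cite{SI} they are isomorphic. Their parameters do not satisfy $q\approx q'$, since the period map is invariant under the diagram automorphism.
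\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AGIS]{AGIS} M.~Abouzaid, S.~Ganatra, H.~Iritani and N.~Sheridan, \emph{The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, Geom. Topol. 24 (2020).

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Toric degenerations of spherical varieties}, Selecta Math. 10 (2004).

\bibitem[BCKS]{BCKS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim and D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. 184 (2000).

\bibitem[BK]{BK} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals II}, Contemp. Math. 433 (2007).

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

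\bibitem[BCF]{BCF} P.~Bravi and S.~Cupit-Foutou, \emph{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. 217 (2008).

\bibitem[BrK]{BrK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BL]{BL} M.~Brion and V.~Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory 7 (2003).

\bibitem[Cal]{Cal} P.~Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups 7 (2002).

\bibitem[Cot]{Cot} \'E.~Cotton, \emph{Sur les invariants diff\'erentiels de quelques \'equations lin\'eaires aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 17 (1900).

\bibitem[dFH]{dFH} T.~de Fernex and C.~Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011); arXiv:0901.0389.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

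\bibitem[FH]{FH} N.~Fujita and A.~Higashitani, \emph{Newton--Okounkov bodies of flag varieties and combinatorial mutations}, Int. Math. Res. Not. (2021).

\bibitem[Giv]{Giv} A.~Givental, \emph{Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).

\bibitem[HK]{HK} T.~Hayama and A.~Kanazawa, \emph{Degenerating Hodge structure of one-parameter family of Calabi--Yau threefolds}, arXiv:1409.4098.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lam]{Lam} T.~Lam, \emph{Whittaker functions, geometric crystals, and quantum Schubert calculus}, arXiv:1308.5451.

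\bibitem[Rie08]{R1} K.~Rietsch, \emph{A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\bibitem[Rie12]{R2} K.~Rietsch, \emph{A mirror symmetric solution to the quantum Toda lattice}, Comm. Math. Phys. 309 (2012).

\bibitem[Rus]{Rus} J.~Rusinko, \emph{Equivalence of mirror families constructed from toric degenerations of flag varieties}, Transform. Groups 13 (2008); arXiv:math/0610563.

\bibitem[SI]{SI} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem[St]{St} R.~Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. 112 (1964).

\bibitem[Us]{Us} S.~Usui, \emph{Generic Torelli theorem for quintic-mirror family}, Proc. Japan Acad. Ser. A 84 (2008).

\bibitem[Wil]{Wil} P.~M.~H.~Wilson, \emph{The K\"ahler cone on Calabi--Yau threefolds}, Invent. Math. 107 (1992).

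\end{thebibliography}

\end{document}
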